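\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\newcommand{\cx}{\mathbb C}
\newcommand{\reals}{\mathbb R}
\newcommand{\hthree}{\mathbb H^3}
\newcommand{\chat}{\widehat{\cx}}
\newcommand{\del}{\partial}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\Hom}{\operatorname{Hom}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bpq}{\mathbf p,\mathbf q}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\par\noindent{\bf Proof.} }{\hfill$\Box$\par\medskip}

\begin{document}

\title{A short proof of the Dehn surgery theorem\\ for geometrically infinite 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Bromberg's Dehn surgery theorem for geometrically infinite hyperbolic 3-manifolds, including the local parameterization of the deformation space and the biLipschitz estimate. Infinitesimal rigidity is replaced by a count of equations and Sullivan's rigidity theorem for orbifold fillings.
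\end{abstract}

\section{Introduction}

By Thurston's Dehn surgery theorem \cite{Th}, a finite volume hyperbolic 3-manifold remains hyperbolic when its cusps are filled, provided finitely many slopes are avoided on each cusp. The theorem was carried over to geometrically finite manifolds by Bonahon and Otal \cite{BO} and by Comar \cite{Co}. Bromberg \cite{Br} went on to allow geometrically infinite ends, as long as they are incompressible and have no accidental parabolics.

Bromberg's theorem has two parts. Consider the structures, complete or not at the torus ends, whose infinite ends are quasiconformal deformations of the original ones. The first part says that near the original structure these are parameterized by one complex length for each torus, together with the conformal structures at infinity of the geometrically finite ends. The second says that all long Dehn fillings are hyperbolic, keep the original end-invariants, and converge in the biLipschitz sense away from the cusps. We give a simpler proof of both parts. The precise statement is Theorem \ref{main}.

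The proof in \cite{Br} computes the derivative of the parameterizing map. It begins with Kapovich's smoothness theorem for the representation variety. A cohomology class in the kernel is represented by a quasiconformal vector field on $\hthree$, using visual averages on the infinite ends and the normal forms of \cite{Br2} on the others. An extension theorem of Kapovich carries this field to the sphere, where Sullivan's theorem applies. To return from representations to structures, the geometrically finite ends are rebuilt from projective structures, using Hejhal's theorem and a calculation of Epstein and Anderson.

A second route to the fillings is due to Futer, Purcell and Schleimer \cite{FPS}. Their result is effective and covers all tame manifolds. It rests on the density and ending lamination theorems and on estimates for cone deformations. Its biLipschitz bounds are for thick parts, and it does not address the parameterization.

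Our argument takes no derivatives of representations. Let $V$ be the set of admissible representations near the original one, and let $\Psi:V\to\cx^d$ be the proposed parameterization. Counting equations shows that $V$ has dimension at least $d$ everywhere. Now suppose that every chosen complex length is $0$ or $2\pi\imath/\nu$ with $\nu$ an integer. Then the structure completes to a hyperbolic orbifold, and Sullivan's theorem shows that the fiber of $\Psi$ has at most one point. At the original structure this says that $\Psi$ is locally a branched covering. At the other such values, which cannot all lie in the branch locus, it says that the degree is one. So $V$ is smooth and $\Psi$ is a chart.

The passage from representations to structures also becomes shorter. One averaging formula deforms the compact core and the geometrically finite ends together. It gives the biLipschitz estimate and the holomorphic variation of the conformal structure at the same time.

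Several of these ideas are borrowed. Combining a dimension count with rigidity to obtain an open map is Thurston's method. In finite volume, where Mostow rigidity is available, the use of orbifold fillings to bound the degree goes back to Zhou; see \cite[Appendix B]{BP}. Related degree one arguments appear in \cite{Du,KT}. The deformations allowed on the infinite ends, and the argument for Proposition \ref{far}, are Bromberg's. Lemma \ref{glue} is an explicit form of the deformation principle of Ehresmann, Weil and Thurston \cite{CEG} and of Marden's stability argument \cite{Mar}. Our contribution is to show that in infinite volume these tools replace the whole infinitesimal theory. No result of \cite{Br} or \cite{Br2} is assumed.

In \S 2 we fix the hypotheses and state the classical results that we use. The averaging formula is in \S 3, and the models for the ends are in \S 4 and \S 5. The heart of the proof is \S 6, where we show that $\Psi$ is a chart. We deduce the Dehn filling theorem in \S 7.

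\section{Preliminaries}

Write $G=PSL_2\cx$. We denote the domain of discontinuity of a Kleinian group $\Delta$ by $\Omega(\Delta)$ and the Teichm\"uller space of a surface $S$ by $T(S)$.

\subsection{The manifolds}\label{hyp}

Let $M=\hthree/\Gamma$ be the interior of a compact orientable 3-manifold $N$. The boundary of $N$ consists of tori $T_1,\dots,T_k$ and surfaces $S_{k+1},\dots,S_n$ of genus at least two, where $n>k\ge1$. Let $E_i$ be a closed product neighborhood of the $i$th end, let $\Sigma_i=\del E_i$, and let $M_0$ be the compact core bounded by the $\Sigma_i$. Fix $m$ with $k\le m\le n$. As in \cite{Br} we assume the following.
\begin{enumerate}
\item For $k<i\le m$, the surface $S_i$ is incompressible.
\item For $k<i\le m$, the end $E_i$ has no accidental parabolics. That is, a simple closed curve on $S_i$ with parabolic holonomy is isotopic in $E_i$ to arbitrarily short curves.
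\item For $i>m$, the end $E_i$ is geometrically finite without rank one cusps. That is, it is compactified by a closed component $S_i$ of the conformal boundary.
\end{enumerate}
Put $\del_1M=S_{k+1}\cup\dots\cup S_m$, $\del_2M=S_{m+1}\cup\dots\cup S_n$ and $d_i=\dim_\cx T(S_i)=-\frac32\chi(S_i)$. Let $\tilde E_i\subset\hthree$ be a component of the preimage of $E_i$, with stabilizer $\Gamma_i$, and let $\rho_0:\Gamma\to G$ be the inclusion.

For $i\le k$ we take $\tilde E_i$ to be a horoball. For $i>m$ we take $\Sigma_i$ to be a level set, close to $S_i$, of a smooth function defining the conformal boundary. Its principal curvatures are then close to $1$, so $M_0$ is strictly convex along $\Sigma_i$.

\subsection{Quasiconformal deformations}

Recall that a biLipschitz homeomorphism of $\hthree$ extends to a quasiconformal homeomorphism of $\chat$.

\begin{theorem}[Sullivan \cite{Su}]\label{sullivan}
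Let $\Delta$ be a finitely generated Kleinian group, possibly with torsion, and let $f$ be a quasiconformal map of $\chat$ with $f\Delta f^{-1}\subset G$. Then the Beltrami differential of $f$ vanishes almost everywhere on the limit set. In particular, if $f$ is conformal on $\Omega(\Delta)$ then $f\in G$.
\end{theorem}

\begin{theorem}[Ahlfors, Bers, Maskit \cite{AB,Be,Mas}]\label{bers}
Let $\Delta$ be a torsion free Kleinian group, and let $\Omega'$ be a simply connected invariant component of $\Omega(\Delta)$ with closed quotient $S$. Given a Beltrami differential $\mu$ on $S$, lift it to $\Omega'$, extend it by zero, and let $f^\mu$ be the solution of the Beltrami equation that fixes $0,1,\infty$. The representation $\gamma\mapsto f^\mu\gamma(f^\mu)^{-1}$ is holomorphic in $\mu$, and $f^\mu$ is continuous in $\mu$. Two such representations are conjugate if and only if the differentials define the same point of $T(S)$.
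\end{theorem}

\begin{theorem}[Douady, Earle {\cite[\S 11]{DE}}]\label{ext}
A homeomorphism $f$ of $\chat$ has a continuous extension $\ex(f)$ to $\hthree\cup\chat$, smooth on $\hthree$, such that $\ex(\id)=\id$ and $\ex(AfB)=A\ex(f)B$ for $A,B\in G$. If $f$ is $K$-quasiconformal with $K$ near $1$, then $\ex(f)$ is a biLipschitz diffeomorphism of $\hthree$, with constant tending to $1$ as $K\to1$.
\end{theorem}

The point $\ex(f)(x)$ is the barycenter of the image of the visual measure at $x$, and it is a nondegenerate zero of a smooth equation. By the implicit function theorem, uniform convergence of $f$ gives $C^\infty$ convergence of $\ex(f)$ on compact subsets of $\hthree$.

\subsection{Surface groups}

\begin{theorem}[Bonahon \cite{Bo}; Thurston, Canary \cite{Ca}]\label{cover}
Let $W$ be a complete orientable hyperbolic 3-manifold homotopy equivalent to a closed orientable surface $S$ of genus at least two. Then $W\cong S\times\reals$, and each cusp is represented by a simple closed curve on $S$ and exits one of the two ends. Suppose $W$ covers a hyperbolic manifold of infinite volume. Then an end of $W$ with no cusps is either compactified by a closed component of the conformal boundary, or has a neighborhood on which the covering is finite-to-one.
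\end{theorem}

We also use the fact that $\Hom(\pi_1S,G)$ is a complex manifold of dimension $-3\chi(S)+3$ near a discrete faithful representation \cite{Go}.

\subsection{Analytic sets}

The common zero set of $P-d$ holomorphic functions on an open subset of $\cx^P$ has dimension at least $d$ at each of its points. For such sets we have the local structure theorem for finite maps.

\begin{theorem}[{\cite[\S 3]{Ch}}]\label{finite}
Let $V$ be an analytic set of dimension at least $d$ at every point. Let $\Psi:V\to\cx^d$ be holomorphic and let $v$ be an isolated point of its fiber. After replacing $V$ by a suitable small neighborhood of $v$, the map $\Psi$ is proper onto a polydisk $B$ centered at $\Psi(v)$. There is a holomorphic function $\delta\not\equiv0$ on $B$ such that $\Psi^{-1}\{\delta\ne0\}$ is dense in $V$ and is a finite, locally biholomorphic covering of $\{\delta\neq0\}$.
\end{theorem}

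\section{Developing maps}

Let $W=\hthree/\Delta$ be the interior of a compact 3-manifold. A {\em developing map} for $W$ is an orientation preserving local diffeomorphism $D:\hthree\to\hthree$ with $D\circ\gamma=\sigma(\gamma)\circ D$ for a representation $\sigma:\Delta\to G$, its {\em holonomy}. It induces a hyperbolic metric $g_D$ on $W$. If $g_D$ is complete, then $D$ is a diffeomorphism. We give maps the topology of $C^\infty$ convergence on compact sets. An equivariant map is {\em near the identity over} a compact subset of the quotient if it is near the identity on a fixed compact set projecting onto that subset.

Let $E$ be a union of closed product neighborhoods of some of the ends of $W$, and enlarge it to $E^+$ by adding a compact collar $C$. Assume that the closure $Y$ of $W-E$ in $(\hthree\cup\Omega(\Delta))/\Delta$ is compact. Then $S=Y-W$ is a closed surface, possibly empty or disconnected.

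\begin{lemma}\label{glue}
Let $\sigma:\Delta\to G$ be a representation near the inclusion. Let $D^+$ be a $\sigma$-equivariant local diffeomorphism from the preimage of $E^+$ to $\hthree$ which is near the identity over $C$. Then $W$ has a developing map $D$ with holonomy $\sigma$ and the following properties.
\begin{enumerate}
\item $D=D^+$ over a neighborhood of $E$. The map $D$ is continuous in $(\sigma,D^+)$, and is the identity when $\sigma$ is the inclusion and $D^+=\id$.
\item Over $Y$, the map $D$ extends to a local diffeomorphism into $\hthree\cup\chat$ that takes the preimage of $S$ into $\chat$. On $W-E$ the metric $g_D$ is biLipschitz to the original one, with constant tending to $1$ as $\sigma$ tends to the inclusion and $D^+$ to the identity.
\item The conformal structure $\tau(\sigma)\in T(S)$ induced on $S$ depends only on $\sigma$, and does so holomorphically.
\end{enumerate}
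\end{lemma}

\begin{proof}
Use the ball model. Choose a smooth function $\psi$ with compact support in $\hthree\cup\Omega(\Delta)$ such that $\sum_\gamma\psi(\gamma^{-1}x)=1$ over a neighborhood of $Y$. Since $\Delta$ is finitely presented, $\sigma$ lifts to a representation, near the inclusion, of the preimage of $\Delta$ in $SL_2\cx$. This makes $\sigma(\gamma)\gamma^{-1}$ a well defined matrix for $\gamma\in\Delta$. Set
\[
F(x)=\sum_{\gamma\in\Delta}\psi(\gamma^{-1}x)\,\sigma(\gamma)\gamma^{-1},
\qquad D^0(x)=F(x)\cdot x .
\]
Reindexing the sum gives $F(\gamma x)=\sigma(\gamma)F(x)\gamma^{-1}$. On a compact set covering $Y$ the sum is finite and $F$ is near the identity matrix. So over $Y$ the matrix $F(x)$ is invertible and acts on the closed ball as a M\"obius transformation. Thus $D^0$ is defined over $Y$, is $\sigma$-equivariant, is near the identity, and preserves both $\hthree$ and $\chat$.

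Choose a smooth function $\eta:C\to[0,1]$ that is $1$ near $E$ and $0$ near the rest of $\del C$. Over $C$, let $D(x)$ be the point a fraction $\eta$ of the way along the geodesic from $D^0(x)$ to $D^+(x)$. Put $D=D^+$ over $E$ and $D=D^0$ elsewhere. Then $D$ is equivariant. It is near the identity over $Y$, so it is a local diffeomorphism. This proves (1) and the first part of (2).

The hyperbolic metric is $4|dx|^2/(1-|x|^2)^2$. On a compact set covering $Y$, the functions $1-|D(x)|^2$ and $1-|x|^2$ are $C^1$-close and vanish on the sphere, the second with nonzero derivative. Their ratio is therefore uniformly near $1$, which completes (2).

Finally, on a fundamental domain for $S$ the function $F$ is polynomial in the matrix entries of the images of the generators. So the Beltrami differential of $z\mapsto F(z)\cdot z$ is holomorphic in these entries. The projection from Beltrami differentials to $T(S)$ is holomorphic, and (3) follows.
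\end{proof}

\section{Torus ends}\label{tori}

Fix $i\le k$. Choose generators $\alpha_i,\beta_i$ of $\Gamma_i$ and upper half space coordinates in which $\alpha_i(z)=z+1$ and $\beta_i(z)=z+b_0$, with $\Im b_0>0$. Write points as $(x+b_0y,t)$, so that $\tilde E_i=\{t\ge t_0\}$. For $\lambda=u^2\in\cx$ and $\Im b>0$, the {\em cone end} with parameters $(\lambda,b)$ is $E_i$ with the metric
\begin{equation}\label{metric}
g_{\lambda,b}=\frac{dt^2}{t^2(1+|\lambda|t^2)}+\frac{|dw|^2}{t^2}+\bigl(\Re(u\,dw)\bigr)^2,
\qquad w=x+by .
\end{equation}
When $\lambda=0$ this is a cusp. Otherwise put $\sinh r=1/(|u|t)$ and $s+\imath\theta=uw$. Then \eqref{metric} becomes
\[
dr^2+\cosh^2r\,ds^2+\sinh^2r\,d\theta^2,
\]
the hyperbolic metric in cylindrical coordinates, and $\alpha_i,\beta_i$ translate $s+\imath\theta$ by $u$ and $ub$. So these are Thurston's usual ends, and $\pm u$ is the complex length of $\alpha_i$. We identify $\cx/\{\pm1\}$ with $\cx$ by $u\mapsto\lambda$.

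Two facts can be read from these formulas.
\begin{itemize}
\item[(a)] Suppose $u(p+qb)=\pm2\pi\imath/\nu$, with $p,q$ relatively prime and $\nu$ a positive integer. Then the metric completion is a solid torus with meridian $\alpha_i^p\beta_i^q$. Its core is a closed geodesic with cone angle $2\pi/\nu$.
\item[(b)] If $\lambda$ is real and $\lambda\le0$, the last term of \eqref{metric} is $|\lambda|(\Im b)^2dy^2$. Hence $g_{\lambda,b}$ and $g_{\lambda,b'}$ are biLipschitz on all of $E_i$.
\end{itemize}

Let $\xi_\lambda=\left(\begin{smallmatrix}0&1\\ \lambda/4&0\end{smallmatrix}\right)$, so that $\alpha_i=\exp\xi_0$ and $\beta_i=\exp b_0\xi_0$.

\begin{lemma}\label{torus}
The representations of $\Gamma_i$ near the inclusion are parameterized by the pairs $(\xi,b)\in sl_2\cx\times\cx$ near $(\xi_0,b_0)$, through $\alpha_i\mapsto\exp\xi$ and $\beta_i\mapsto\exp b\xi$. Each is the holonomy of a developing map for $g_{\lambda,b}$, where $\lambda=-4\det\xi$. This map is continuous in $(\xi,b)$ and is the identity at $(\xi_0,b_0)$.
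\end{lemma}

\begin{proof}
Near the unipotent matrices the logarithm is given by its power series. So the images of $\alpha_i$ and $\beta_i$ have commuting logarithms, and commuting nonzero elements of $sl_2\cx$ are proportional. This gives the parameterization.

The matrix with columns $\xi e_2$ and $e_2$ conjugates $\xi_\lambda$ to $\xi$, and it is the identity when $\xi=\xi_0$. So it is enough to treat $\xi=\xi_\lambda$. For this we use the equivariant map
\[
(x+b_0y,t)\longmapsto \exp(w\xi_\lambda)\cdot(0,t^*),
\qquad t^*=\frac{2t}{1+\sqrt{1+|\lambda|t^2}} .
\]
When $\lambda=0$ it is $(w,t)$. Otherwise $\exp(w\xi_\lambda)$ has complex length $\pm uw$ along the geodesic with endpoints $\pm2/u$. The vertical line over $0$ meets this geodesic orthogonally at height $2/|u|$. So $(0,t^*)$ is at distance $r=\log(2/(|u|t^*))$ from it, and $\sinh r=1/(|u|t)$. The induced metric is therefore \eqref{metric}.
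\end{proof}

\section{Higher genus ends}\label{higher}

The geometrically finite ends need no models, since they will be part of the compact set $Y$ in Lemma \ref{glue}. So fix $i$ with $k<i\le m$, and let $M_i=\hthree/\Gamma_i\cong S_i\times\reals$. The set $E_i$ lifts homeomorphically to a neighborhood of one end of $M_i$. We call the other end the {\em far end}.

\begin{prop}\label{far}
The far end of $M_i$ is compactified by a closed component of the conformal boundary.
\end{prop}

\begin{proof}
A cusp of $M_i$ is represented by a simple closed curve on $S_i$, which by hypothesis is isotopic in $E_i$ to arbitrarily short curves. So every cusp exits $E_i$, and the far end has none. If the proposition fails, Theorem \ref{cover} says that the covering $M_i\to M$ is finite-to-one on a neighborhood of the far end. It is injective on $E_i$, and the rest of $M_i$ is relatively compact. Then $\Gamma_i$ has finite index in $\Gamma$. This is impossible, since $\Gamma$ contains $\mathbb Z^2$ and $\Gamma_i$ does not.
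\end{proof}

Let $\Omega_i\subset\chat$ be the preimage of this component. It is simply connected, invariant under $\Gamma_i$, and disjoint from the closure of $\tilde E_i$. Let $QD(\Gamma_i;S_i)$ be the set of representations $\gamma\mapsto f\gamma f^{-1}$ of $\Gamma_i$ in $G$, where $f$ is quasiconformal and its Beltrami differential vanishes off $\Omega_i$. By Theorem \ref{sullivan}, this is the same as asking that $f$ be conformal on $\Omega(\Gamma_i)-\Omega_i$.

Choose a $d_i$-dimensional complex vector space of Beltrami differentials on $\Omega_i/\Gamma_i$ that gives a chart for $T(S_i)$ near $0$; the harmonic differentials will do. For $\mu$ small in this space and $A\in G$ near the identity, put
\[
f=A\circ f^\mu,\qquad \sigma_{\mu,A}(\gamma)=f\gamma f^{-1}.
\]
By Theorem \ref{bers}, $\sigma_{\mu,A}$ is holomorphic in its $d_i+3$ parameters and determines $\mu$. It also determines $A$, because $\Gamma_i$ has trivial centralizer.

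Our model developing map on $\tilde E_i$ is $\ex(f)$. It has holonomy $\sigma_{\mu,A}$, is continuous in $(\mu,A)$, and is biLipschitz with constant tending to $1$ as $\mu\to0$. The deformed end has the same end-invariant as $E_i$. Indeed, $f$ is conformal on the part of $\Omega(\Gamma_i)$ facing $E_i$. Moreover a biLipschitz map preserves cusps and takes closed geodesics to within a uniform distance of closed geodesics, so it preserves the ending lamination.

\section{Geometrically infinite manifolds}\label{variety}

Choose three loxodromic elements of $\Gamma$ with distinct attracting fixed points. A representation near $\rho_0$ is {\em normalized} if it leaves these three attracting fixed points unchanged. Every representation near $\rho_0$ can be normalized by a small conjugation, and conjugate normalized representations are equal.

Let $V$ be the set of normalized representations $\rho$ near $\rho_0$ such that, for each $k<i\le m$, we have $\rho|_{\Gamma_i}=\sigma_{\mu_i,A_i}$ with $(\mu_i,A_i)$ near $(0,\id)$. We shrink $V$ when necessary.

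For $\rho\in V$, sections \ref{tori} and \ref{higher} give model developing maps for $E_1,\dots,E_m$, which are also defined on collars. Extend them equivariantly to the full preimages of these ends, and apply Lemma \ref{glue} with $E=E_1\cup\dots\cup E_m$. We obtain a developing map $D_\rho$ for $M$ with holonomy $\rho$. It is continuous in $\rho$, and $D_{\rho_0}=\id$. Write $g_\rho$ for its metric, $(\lambda_i,b_i)$ for the parameters of its $i$th cone end, and $\tau\in T(\del_2M)$ for its conformal structure at infinity. Define
\[
\Psi=(\lambda_1,\dots,\lambda_k,\tau):V\longrightarrow\cx^k\times T(\del_2M).
\]
The target has dimension $d=k+\sum_{i>m}d_i$. We write $\Psi(\rho_0)=(0,\tau_0)$.

\begin{prop}\label{count}
$V$ is an analytic set of dimension at least $d$ at every point. The map $\Psi$ and the functions $b_i$ are holomorphic on $V$.
\end{prop}

\begin{proof}
Since $N$ has a boundary component other than the tori, it is obtained from a collar on $T_1\cup\dots\cup T_k$ by attaching only 1-handles and 2-handles. So $\Gamma$ has a presentation with generators $\alpha_i,\beta_i$ and $a$ others, and with relators $[\alpha_i,\beta_i]$ and $c$ others, where
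\[
1-(2k+a)+(k+c)=\chi(N)=\tfrac12\chi(\del N).
\]
Hence $3(a-c)=3-3k+\sum_{i>k}d_i$.

Take as variables the pair $(\xi,b)$ of Lemma \ref{torus} for each torus, the images of the $a$ other generators, and the pairs $(\mu_i,A_i)$. This gives
\[
4k+3a+\sum_{k<i\le m}(d_i+3)
\]
variables, all of which are determined by $\rho$. The commutator relations hold automatically. The other relators impose $3c$ equations and the normalization imposes $3$. Once the relators hold, $\rho|_{\Gamma_i}=\sigma_{\mu_i,A_i}$ is an equality of two points of the manifold $\Hom(\Gamma_i,G)$. In local coordinates it amounts to $2d_i+3$ equations. The number of variables minus the number of equations is
\[
4k+3(a-c)-3-\sum_{k<i\le m}d_i=k+\sum_{i>m}d_i=d .
\]
The last assertion follows from Lemmas \ref{glue} and \ref{torus}.
\end{proof}

Let $Z$ be the set of points $(\lambda_1,\dots,\lambda_k,\tau)$ for which each $\lambda_i$ is either $0$ or $-4\pi^2/\nu_i^2$, with $\nu_i$ a positive integer.

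\begin{prop}\label{rigid}
If $\rho,\rho'\in V$ and $\Psi(\rho)=\Psi(\rho')\in Z$, then $\rho=\rho'$.
\end{prop}

\begin{proof}
The two conformal structures on $\del_2M$ differ by a diffeomorphism isotopic to the identity. Extend it over the compactified ends $E_i\cup S_i$, $i>m$, so that it is the identity on the rest of $M$. The extension is smooth up to the conformal boundary, so it is biLipschitz. Precompose $D_{\rho'}$ with its lift, and call the result $D'$. Then $D'$ has holonomy $\rho'$ and induces the same conformal structure on $\del_2M$ as $D=D_\rho$. The metrics $g_D$ and $g_{D'}$ are biLipschitz on all of $M$. This follows from (b) on the torus ends, from Theorem \ref{ext} on the ends in $\del_1M$, and from Lemma \ref{glue} elsewhere.

By (a), the completions of the two metrics are complete hyperbolic orbifolds. They are therefore $\hthree/\rho(\Gamma)$ and $\hthree/\rho'(\Gamma)$. Both have fundamental group $\Gamma/\Gamma'$, where $\Gamma'$ is normally generated by the elements $\alpha_i^{\nu_i}$ with $\lambda_i\ne0$. Each of $D$ and $D'$ is thus a covering, with deck group $\Gamma'$, of the complement of a locally finite family of lines in $\hthree$. So $H=D'\circ D^{-1}$ is well defined. It extends over the lines to a biLipschitz homeomorphism of $\hthree$ conjugating $\rho$ to $\rho'$, and then to a quasiconformal map of $\chat$.

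We claim that $H$ is conformal near each $z\in\Omega(\rho(\Gamma))$. A small half space $U$ about $z$ misses the preimage of the compact set formed by $M_0$ and the filled solid tori. It therefore projects into a single unfilled end $E_i$. A horoball contains no half space, so $i>k$.

Suppose $i\le m$. After moving $z$ by the group, we may assume $U\subset D(\tilde E_i)$. On $\tilde E_i$ we have $D=\ex(f)$ and $D'=\ex(f')$, so $H=f'\circ f^{-1}$ on the open disk at infinity of $U$. The preimage of this disk under $f$ lies in the closure of $\tilde E_i$, and so misses $\Omega_i$. Both $f$ and $f'$ are conformal there.

Suppose $i>m$. By Lemma \ref{glue}(2), each point of $S_i$ has a neighborhood in $E_i\cup S_i$ that develops onto a half space with its disk at infinity. These half spaces embed in the orbifold, so their disks lie in $\Omega(\rho(\Gamma))$. Since $E_i\cup S_i$ is compact, $S_i$ accounts for all of the conformal boundary facing $E_i$. Thus $z=D(p)$ for a point $p$ over $S_i$. Near $p$ the maps $D$ and $D'$ induce the same conformal structure, so $H$ is conformal near $z$.

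This proves the claim. By Theorem \ref{sullivan} the boundary map of $H$ is in $G$. So $\rho$ and $\rho'$ are conjugate, and being normalized they are equal.
\end{proof}

\begin{theorem}\label{chart}
Near $\rho_0$ the set $V$ is a complex manifold, and $\Psi$ maps it biholomorphically onto a polydisk $B$ about $(0,\tau_0)$.
\end{theorem}

\begin{proof}
Since $(0,\tau_0)\in Z$, the point $\rho_0$ is alone in its fiber. By Proposition \ref{count} we may apply Theorem \ref{finite}, which gives $B$ and $\delta$. The numbers $-4\pi^2/\nu^2$ accumulate at $0$. So by the identity theorem, applied one variable at a time, $\delta$ does not vanish identically on $Z\cap B$. The covering of the connected set $\{\delta\ne0\}$ therefore has a fiber over a point of $Z$, and by Proposition \ref{rigid} it has one sheet.

The inverse of this covering is bounded and holomorphic. By Riemann's extension theorem it extends holomorphically to $B$. The extension takes values in $V$ because $\Psi$ is proper. It is inverse to $\Psi$ because $\Psi^{-1}\{\delta\neq0\}$ is dense.
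\end{proof}

\section{The Dehn filling theorem}

We now define the deformation space of \cite{Br}. Call a developing map for $M$ {\em admissible} if, outside a compact set, its ends have the following form. All isometries are to respect markings and orientations.
\begin{itemize}
\item For $i\le k$, the end is isometric to a cone end.
\item For $k<i\le m$, it is isometric to the end of $\hthree/\sigma(\Gamma_i)$ corresponding to $E_i$, for some $\sigma\in QD(\Gamma_i;S_i)$.
\item For $i>m$, the developing map extends over $S_i$ to a local homeomorphism into $\hthree\cup\chat$ taking the preimage of $S_i$ into $\chat$.
\end{itemize}
In the last two cases the end is complete. Let $GF(M;\del_1M)$ be the space of admissible developing maps modulo $G$ and isotopy of $M$, with the quotient topology. The complex lengths of the $\alpha_i$ and the conformal structures at infinity define a map
\[
\Phi:GF(M;\del_1M)\longrightarrow(\cx/\{\pm1\})^k\times T(\del_2M).
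\]
Each $D_\rho$ is admissible, and $\Phi[D_\rho]=\Psi(\rho)$.

The topology only controls compact sets, so we must check that no other structures lie near $M$. This is needed only for the statement about $\Phi$, and not for the fillings.

\begin{prop}\label{all}
If an admissible developing map $D$ is near the identity, then its normalized holonomy $\rho$ lies in $V$ and $[D]=[D_\rho]$.
\end{prop}

\begin{proof}
We may assume that $D$ has holonomy $\rho$. For $k<i\le m$, admissibility gives $\rho|_{\Gamma_i}\in QD(\Gamma_i;S_i)$. By Proposition \ref{far} we can apply Lemma \ref{glue} to $W=M_i$, with $E=E_i$ and $D^+=D$. The result is a complete structure on $M_i$, which must be $\hthree/\rho(\Gamma_i)$. By Lemma \ref{glue}(3), the conformal structure at its far end is near the original one. Theorem \ref{bers} then shows that $\rho|_{\Gamma_i}=\sigma_{\mu,A}$ with $\mu$ small. Looking at three attracting fixed points, we see that $A$ is near the identity. So $\rho\in V$.

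Over a neighborhood of $M_0$, the maps $D$ and $D_\rho$ are near the identity and have the same holonomy. The branch of $D_\rho^{-1}\circ D$ near the identity therefore descends to an embedding near the inclusion. After a small, compactly supported isotopy, we may assume that $D=D_\rho$ over a neighborhood of $M_0$. We now extend the identity of $M_0$ over each $E_i$ to an isometry from $g_D$ to $g_\rho$. This will finish the proof, since a diffeomorphism of $M$ that is the identity on $M_0$ is isotopic to the identity.

{\bf Case 1:} $i\le k$. If $\rho(\alpha_i)$ has an axis, let $h$ be the distance to it. If $\rho(\alpha_i)$ is parabolic, put its fixed point at $\infty$ and let $h$ be the reciprocal of the height. Pulled back by $D$, this gives a function $h$ on $E_i$, equal to a constant $h_0>0$ on $\Sigma_i$. Far out, $E_i$ is a cone end with holonomy $\rho|_{\Gamma_i}$, so there $h$ is positive and tends to $0$.

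Where $h$ is positive it has no critical points. Hence $h<h_0$ off $\Sigma_i$, and $h:\{h>0\}\to(0,h_0]$ is a proper submersion whose fibers are all diffeomorphic to $\Sigma_i$. If $h$ had a zero, a low level set would be disconnected, with one part near the zero set and one far out in the end. So $h>0$, and $E_i$ is foliated by the gradient lines of $h$ leaving $\Sigma_i$. These develop onto the geodesics running from $D(\del\tilde E_i)$ straight to the axis or the parabolic fixed point. The same is true for $D_\rho$, and matching the lines gives the isometry.

{\bf Case 2:} $k<i\le m$. On $\tilde E_i$ we have $D_\rho=\ex(f)$. The map equal to $D$ on $\tilde E_i$ and to $\ex(f)$ elsewhere develops a complete structure on $M_i$, so it is a diffeomorphism of $\hthree$. Thus $D$ and $\ex(f)$ map $\tilde E_i$ diffeomorphically onto the same set, and $\ex(f)^{-1}\circ D$ descends to the isometry.

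{\bf Case 3:} $i>m$. Use a cutoff function on a collar of $\Sigma_i$ in $M_0$ to interpolate between $g_D$ on $E_i$ and the original metric on the rest of $M$. Since the two are $C^2$-close on the collar, the result is complete and negatively curved, and $\Sigma_i$ is still strictly convex. In the universal cover, the preimage of the closure of $M-E_i$ is connected and locally convex, hence convex. So the geodesic rays normal to $\Sigma_i$ foliate $(E_i,g_D)$. In constant curvature, the metric along these rays is determined by the two fundamental forms of $\Sigma_i$. The same holds for $g_\rho$, and matching the rays gives the isometry.
\end{proof}

Let $(\bpq)=(p_1,q_1;\dots;p_k,q_k)$ be a list of relatively prime pairs, and put $\|\bpq\|=\min_i(|p_i|+|q_i|)$. Let $M(\bpq)$ be the interior of the manifold obtained from $N$ by attaching solid tori with meridians $\alpha_i^{p_i}\beta_i^{q_i}$. A {\em hyperbolic Dehn filling} is a complete hyperbolic metric on $M(\bpq)$ in which the cores of the solid tori are geodesics. Their complement is the image of an embedding $f_{\bpq}:M\to M(\bpq)$, and the holonomy pulls back to a representation $\rho_{\bpq}$ of $\Gamma$.

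The following is \cite[Theorem 7.4]{Br}. As usual, the limits are taken with every pair tending to infinity.

\begin{theorem}\label{main}
Let $M$ satisfy the hypotheses of \S\ref{hyp}. Then $\Phi$ is a local homeomorphism at $M$, and the following hold.
\begin{enumerate}
\item After excluding finitely many pairs for each torus, every $M(\bpq)$ is a hyperbolic Dehn filling of $M$ with the same end-invariants as $M$.
\item $\rho_{\bpq}\to\rho_0$ as $\|\bpq\|\to\infty$.
\item If $X\subset M$ is the complement of a neighborhood of the rank two cusps, then $f_{\bpq}|_X$ is $K_{\bpq}$-biLipschitz, with $K_{\bpq}\to1$ as $\|\bpq\|\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{chart}, the formula $\Theta(\Psi(\rho))=[D_\rho]$ defines a continuous map $\Theta:B\to GF(M;\del_1M)$, and $\Phi\circ\Theta=\id$. Take an open neighborhood of the identity on which Proposition \ref{all} holds. Its image $\mathcal U$ in $GF(M;\del_1M)$ is open, since we divided by a group action. On $\mathcal U$ we have $\Theta\circ\Phi=\id$, and $\Phi$ is continuous there because $\lambda_i$ and $\tau$ are continuous functions of the holonomy. So $\Phi$ is a homeomorphism from $\mathcal U$ onto the open set $\Theta^{-1}(\mathcal U)$.

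To find the fillings, fix $\tau=\tau_0$. The $b_i$ are then holomorphic functions of $\lambda=(\lambda_1,\dots,\lambda_k)$ on a small closed polydisk about $0$. They take values in a compact subset of the upper half plane, so $|p+qb_i|\ge\epsilon(|p|+|q|)$ for some $\epsilon>0$ and all real $p,q$. By (a), the equations we must solve are
\[
\lambda_i=\frac{-4\pi^2}{(p_i+q_ib_i(\lambda))^2},\qquad i=1,\dots,k .
\]
The right hand sides are bounded in absolute value by $4\pi^2/(\epsilon\|\bpq\|)^2$. For large $\|\bpq\|$ they map the polydisk to itself, so Brouwer's theorem gives a solution. The solutions tend to $0$ as $\|\bpq\|\to\infty$.

Let $\rho_{\bpq}=\Psi^{-1}(\lambda,\tau_0)$ for this solution. The completion of $(M,g_{\rho_{\bpq}})$ is a hyperbolic Dehn filling, with $f_{\bpq}$ the inclusion. The conformal structure on $\del_2M$ is still $\tau_0$, and the ends in $\del_1M$ keep their end-invariants by \S\ref{higher}. This proves (1), and (2) follows from the continuity of $\Psi^{-1}$.

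For (3), we need $g_\rho$ to converge uniformly on $X$ to the original metric as $\rho\to\rho_0$ in $V$. On $M_0$ and the ends in $\del_2M$ this is Lemma \ref{glue}(2). On the ends in $\del_1M$ it is Theorem \ref{ext}. On the part of $X$ in the torus ends $t$ is bounded, and the convergence follows from \eqref{metric}.
\end{proof}

\noindent{\bf Remark.} Hypotheses (1) and (2) serve only to provide the far end in Proposition \ref{far}, and with it the $d_i$ parameters $\mu$. The proof does not show that $\Psi$ is injective on the Zariski tangent space of the scheme defined by our equations. That statement is the main intermediate step in \cite{Br}, but the theorem does not require it.

\begin{thebibliography}{CEG}
\small

\bibitem[AB]{AB} L. Ahlfors and L. Bers, Riemann's mapping theorem for variable metrics, {\em Ann. of Math.} 72 (1960), 385--404.

\bibitem[Be]{Be} L. Bers, Spaces of Kleinian groups, in {\em Several Complex Variables I}, Lecture Notes in Math. 155, Springer, 1970, 9--34.

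\bibitem[BP]{BP} M. Boileau and J. Porti, {\em Geometrization of 3-orbifolds of cyclic type}, Ast\'erisque 272 (2001).

\bibitem[Bo]{Bo} F. Bonahon, Bouts des vari\'et\'es hyperboliques de dimension 3, {\em Ann. of Math.} 124 (1986), 71--158.

\bibitem[BO]{BO} F. Bonahon and J.-P. Otal, Vari\'et\'es hyperboliques \`a g\'eod\'esiques arbitrairement courtes, {\em Bull. London Math. Soc.} 20 (1988), 255--261.

\bibitem[Br1]{Br} K. Bromberg, Hyperbolic Dehn surgery on geometrically infinite 3-manifolds, arXiv:math/0009150.

\bibitem[Br2]{Br2} K. Bromberg, Rigidity of geometrically finite hyperbolic cone-manifolds, {\em Geom. Dedicata} 105 (2004), 143--170.

\bibitem[Ca]{Ca} R. Canary, A covering theorem for hyperbolic 3-manifolds and its applications, {\em Topology} 35 (1996), 751--778.

\bibitem[CEG]{CEG} R. Canary, D. Epstein and P. Green, Notes on notes of Thurston, in {\em Analytical and Geometric Aspects of Hyperbolic Space}, Cambridge Univ. Press, 1987, 3--92.

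\bibitem[Ch]{Ch} E. Chirka, {\em Complex Analytic Sets}, Kluwer, 1989.

\bibitem[Co]{Co} T. Comar, {\em Hyperbolic Dehn surgery and convergence of Kleinian groups}, thesis, University of Michigan, 1996.

\bibitem[DE]{DE} A. Douady and C. Earle, Conformally natural extension of homeomorphisms of the circle, {\em Acta Math.} 157 (1986), 23--48.

\bibitem[Du]{Du} N. Dunfield, Cyclic surgery, degrees of maps of character curves, and volume rigidity for hyperbolic manifolds, {\em Invent. Math.} 136 (1999), 623--657.

\bibitem[FPS]{FPS} D. Futer, J. Purcell and S. Schleimer, Effective drilling and filling of tame hyperbolic 3-manifolds, arXiv:2104.09983.

\bibitem[Go]{Go} W. Goldman, The symplectic nature of fundamental groups of surfaces, {\em Adv. Math.} 54 (1984), 200--225.

\bibitem[KT]{KT} B. Klaff and S. Tillmann, A birationality result for character varieties, arXiv:1309.6010.

\bibitem[Mar]{Mar} A. Marden, The geometry of finitely generated Kleinian groups, {\em Ann. of Math.} 99 (1974), 383--462.

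\bibitem[Mas]{Mas} B. Maskit, Self-maps on Kleinian groups, {\em Amer. J. Math.} 93 (1971), 840--856.

\bibitem[Su]{Su} D. Sullivan, On the ergodic theory at infinity of an arbitrary discrete group of hyperbolic motions, in {\em Riemann Surfaces and Related Topics}, Ann. of Math. Stud. 97, Princeton Univ. Press, 1981, 465--496.

\bibitem[Th]{Th} W. Thurston, {\em The Geometry and Topology of Three-Manifolds}, Princeton lecture notes, 1979.

\end{thebibliography}

\end{document}
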